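\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf R}
\newcommand{\EE}{\mathbf E}
\newcommand{\LCal}{\mathcal L}
\newcommand{\RCal}{\mathcal R}
\newcommand{\SCal}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Multi-Block ADMM for General Convex Minimization:\\
A Characterization of the Convergent Update Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The alternating direction method of multipliers (ADMM) solves every two-block convex problem at an ergodic rate $O(1/k)$, with no restriction on the data. Its cyclic extension to $N\ge3$ blocks can diverge. We determine which orders of the block updates restore this data-independent guarantee when the subproblems are left unchanged: they are exactly the \emph{reversible Markov chains}. There are two parts. (1) If the blocks follow any irreducible reversible chain, then the multiplier updates can be placed so that ADMM with unit dual step and arbitrary penalty converges almost surely and needs $O(1/\epsilon)$ iterations. No strong convexity, smoothness, error bound or perturbation is used. When the multiplier is a state of the chain, we find the exact range of admissible dual steps. (2) For every other order, deterministic or random, the guarantee fails for every dual step size. In particular, for $N\ge3$ it fails whenever each block is updated within a bounded number of steps. Two blocks are special because alternating between two states is a reversible chain.
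\end{abstract}

\section{Introduction}

This paper concerns the separable convex program
\begin{equation}\label{prob}
\begin{array}{ll}
\min & f(x):=f_1(x_1)+\cdots+f_N(x_N)\\
\text{s.t.} & Ax:=A_1x_1+\cdots+A_Nx_N=b,
\end{array}
\end{equation}
with $N\ge2$, $A_i\in\RR^{n\times n_i}$, and closed proper convex functions $f_i:\RR^{n_i}\to(-\infty,+\infty]$. Constraints on a single block are included in $f_i$. For a penalty $\gamma>0$, the augmented Lagrangian is
\[
\LCal_\gamma(x;\lambda)=f(x)-\ip{\lambda}{Ax-b}+\frac\gamma2\|Ax-b\|^2 .
\]
Let $\omega=(i_1,\dots,i_T)$ be a word in the block indices, called a \emph{sweep}. One iteration of the alternating direction method of multipliers (ADMM) with dual step $\tau>0$ is
\begin{equation}\label{admm}
\left\{
\begin{array}{ll}
x_{i_t}\leftarrow\argmin_{x_{i_t}}\LCal_\gamma(x;\lambda), & t=1,\dots,T,\\[2pt]
\lambda\leftarrow\lambda-\tau\gamma(Ax-b).
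\end{array}\right.
\end{equation}
The classical method \cite{GM75,GM76} has $N=2$, $\omega=(1,2)$ and $\tau=1$. It converges under convexity alone, for every $\gamma$, at an ergodic rate $O(1/k)$ \cite{EB,HY}.

For $N\ge3$, Chen, He, Ye and Yuan \cite{CHYY} showed that the cyclic sweep $(1,\dots,N)$ can diverge on a linear system. Xu and Wang \cite{XW} recently showed that it can fail even when $N=3$ and $A_3=I$, and that no data-independent range of small dual steps repairs it. Positive results for the cyclic sweep therefore restrict the problem. They assume strong convexity and a small penalty \cite{HanY,LMZ15}, or an error bound and a problem-dependent dual step \cite{HL}. Lin, Ma and Zhang \cite{LMZ} asked how much can be guaranteed for the unmodified method without strong convexity. They obtained complexity $O(1/\epsilon^2)$ by perturbing the problem and tying $\gamma$ to $\epsilon$, and $O(1/\epsilon)$ for sharing problems with a smooth block, a large penalty and the Kurdyka--{\L}ojasiewicz property. Other methods handle all convex problems by adding correction steps or proximal terms \cite{HTY,DLPY}.

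A second line of work keeps the two operations in \eqref{admm} and changes their order. Symmetric Gauss--Seidel sweeps converge when the blocks that are swept twice are quadratic \cite{STY,LST}. Sun, Luo and Ye \cite{SLY} proved that under random permutations the expected iterates converge on nonsingular linear systems; see \cite{CLLY} for quadratic objectives. They also observed that sampling the blocks and the multiplier independently and uniformly leads to divergence. The closest positive result to ours is that of Gao, Xu and Zhang \cite{GXZ}. They prove an $O(1/k)$ rate for general convex problems when one uniformly sampled block is minimized per iteration and $\tau=1/N$; a related method appears in \cite{WBL}. Markov sampling has been used in decentralized ADMM for consensus problems \cite{SA,Walkman}. Each of these works studies a particular order. To our knowledge, no criterion was known that separates the orders that work from those that do not.

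\medskip
\noindent{\bf Our contribution.} We give such a criterion for all methods \eqref{admm} whose sweeps are drawn independently from a fixed distribution, which may be deterministic. We ask for convergence on all convex problems, together with the usual ergodic bound with a constant that does not depend on the data. Theorem~\ref{thm:main} shows that the block sequences for which this is possible are exactly the reversible Markov chains.

First, we prove that every irreducible reversible chain works. The Lyapunov function is built from the Green function of the chain, and for two blocks it reduces to the classical one. Suppose that the multiplier is a state of the chain, and let $q$ be the smallest probability that a given block is updated between two multiplier updates. Then the admissible dual steps are exactly $\tau<2q/(2-q)$. In particular, the unit step works if and only if $q>2/3$. The divergent scheme observed in \cite{SLY} has $q=1/2$.

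Second, we prove that no other order works, whatever the dual step. If the order is not invariant under time reversal, the method diverges on a linear system. If it is invariant but not Markov, we construct convex problems on which one slow oscillation of the iterates amplifies another by parametric resonance.

\medskip
\noindent{\bf Organization.} Section~\ref{sec:pre} contains the definitions and the main theorem. Section~\ref{sec:pos} treats reversible Markov orders, and Section~\ref{sec:neg} treats all others. An averaging lemma is proved in the Appendix.

\section{Preliminaries}\label{sec:pre}

Let $\Omega^*$ be the set of KKT points of \eqref{prob}, that is, of pairs $(x^*,\lambda^*)$ with $Ax^*=b$ and $A_i^\top\lambda^*\in\partial f_i(x_i^*)$ for all $i$. All problems in this paper satisfy the following condition.

\begin{assumption}\label{ass}
The set $\Omega^*$ is nonempty, and each function $f_i+\|A_i\cdot\|^2$ has bounded level sets.
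\end{assumption}

The second part holds if $A_i$ has full column rank or if $f_i$ is coercive. Every subproblem in \eqref{admm} has the same recession directions as one of these functions, so it has a solution. Ties are broken by a fixed rule, and we always start with $f(x^0)<\infty$. Given $(x^*,\lambda^*)\in\Omega^*$, put
\[
h_i(x_i)=f_i(x_i)-f_i(x_i^*)-\ip{\lambda^*}{A_i(x_i-x_i^*)}\ge0,\qquad h=\sum_ih_i .
\]
Thus $h(x)=f(x)-f(x^*)-\ip{\lambda^*}{Ax-b}$. The initial error and the ergodic average are
\[
D=\gamma\sum_i\|A_i(x_i^0-x_i^*)\|^2+\frac1\gamma\|\lambda^0-\lambda^*\|^2+h(x^0),\qquad
\bar x^k=\frac1k\sum_{l=1}^kx^l .
\]

A \emph{rule} $\RCal$ is a probability distribution on finite words over $\{1,\dots,N\}$, under which each block occurs with positive probability and the length $T$ has finite moments of all orders. Each iteration of \eqref{admm} uses a new independent sweep drawn from $\RCal$.

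\begin{definition}
The pair $(\RCal,\tau)$ is \emph{universal} if there is a constant $C$ such that, for every problem, penalty, starting point and KKT point,
\begin{gather}
\EE\big[h(x^k)+\gamma\|Ax^k-b\|^2\big]\to0, \tag{U1}\label{U1}\\
\EE\|A\bar x^k-b\|\le\frac Ck\sqrt{D/\gamma}\qquad(k\ge1).\tag{U2}\label{U2}
\end{gather}
\end{definition}

The classical two-block ADMM has both properties. We have kept the definition weak because this strengthens the negative results. The positive results give more.

Next we describe the order that a rule produces. A word is \emph{reduced} if its neighboring letters differ. Concatenate the first $k$ sweeps, delete immediate repetitions, and count the occurrences of a reduced word $w=w_0\cdots w_m$ as a string of consecutive letters. The expected count is additive in $k$ up to a bounded error. Divided by $k$, it therefore converges to a limit $\phi(w)$, the \emph{frequency} of $w$. We have
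\[
0<\phi(i)=\sum_{j\ne i}\phi(ij)=\sum_{j\ne i}\phi(ji),\qquad \sum_i\phi(i)\le\EE T .
\]
The Markov chain with transition probabilities $\phi(ij)/\phi(i)$ has the frequencies
\[
\hat\phi(w)=\phi(w_0)\prod_{l=1}^m\frac{\phi(w_{l-1}w_l)}{\phi(w_{l-1})}.
\]

\begin{definition}
A rule \emph{follows a reversible Markov chain} if $\phi=\hat\phi$ and $\phi(ij)=\phi(ji)$ for all $i\ne j$.
\end{definition}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Every irreducible reversible Markov chain on $\{1,\dots,N\}$ without self-loops is followed by a rule $\RCal$ for which $(\RCal,1)$ is universal.
\item If $(\RCal,\tau)$ is universal for some $\tau>0$, then $\RCal$ follows a reversible Markov chain.
\end{enumerate}
\end{theorem}

The rules used in the first part are excursions. Let $(p_{ij})$ be an irreducible reversible chain, now with self-loops allowed, and let $o$ be a distinguished state, the \emph{root}. Start at $i_0=o$, let $T\ge1$ be the first return time to $o$, and use the sweep $(i_1,\dots,i_T)$. Put
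\[
q_j=\Pr(j\text{ occurs in the sweep}),\qquad q=\min_jq_j .
\]
Table~\ref{tab} lists two choices of root. In Scenario~1 the root is an extra state $0$ that stands for the multiplier. We treat it as a block without variables, whose update does nothing and whose letter is ignored in $\phi$. In Scenario~2 the multiplier is updated after each visit to block $N$, as in the classical method.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}\hline
Scenario & States & Root & Dual step & Iteration complexity\\\hline\hline
1 & $0,1,\dots,N$ & $o=0$ & $0<\tau<2q/(2-q)$ & $O(1/\epsilon)$\\\hline
2 & $1,\dots,N$ & $o=N$ & $0<\tau<q$ & $O(1/\epsilon)$\\\hline
\end{tabular}
\caption{Two ways to run ADMM along a reversible chain}\label{tab}
\end{table}

\noindent{\bf Notations.} Norms are Euclidean. We write $\EE_k$ for the expectation conditional on the first $k$ sweeps. A scalar matrix $\Gamma$ acts on tuples of vectors by $(\Gamma y)_i=\sum_j\Gamma_{ij}y_j$. The constant $C$ may change from line to line.

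\section{Iteration Complexity of ADMM: Reversible Markov Orders}\label{sec:pos}

In this section we prove convergence and the $O(1/\epsilon)$ complexity in both scenarios. Fix a KKT point and use the scaled errors
\[
y_i=\sqrt\gamma A_i(x_i-x_i^*),\qquad r=\sum_iy_i,\qquad \mu=\frac{\lambda-\lambda^*}{\sqrt\gamma},\qquad g=\mu-r ,
\]
with $y_0=0$ and $h_0=0$ in Scenario~1. The multiplier update becomes $\mu\leftarrow\mu-\tau r$, and
\begin{equation}\label{ell}
\ell:=\LCal_\gamma(x;\lambda)-f(x^*)=h-\ip\mu r+\tfrac12\|r\|^2=h+\tfrac12\|g\|^2-\tfrac12\|\mu\|^2 .
\end{equation}
Within one iteration, plain symbols denote the values at its start. The superscript $(t)$ marks values after the $t$-th block update, and $+$ marks values at the end of the iteration. Let $\Delta_t$ be the decrease of $\ell$ in the $t$-th update, and let $\delta_t=r^{(t)}-r^{(t-1)}$. The optimality condition of this update is $\sqrt\gamma A_{i_t}^\top g^{(t)}\in\partial h_{i_t}(x_{i_t}^{(t)})$. Testing it at $x_{i_t}^*$ and at $x_{i_t}^{(t-1)}$, and using \eqref{ell}, we get
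\begin{equation}\label{basic}
\ip{g^{(t)}}{y_{i_t}^{(t)}}\ge h_{i_t}^{(t)},\qquad
\Delta_t\ge\tfrac12\|\delta_t\|^2,\qquad
\tfrac12\|g^{(t-1)}\|^2-\tfrac12\|g^{(t)}\|^2=\Delta_t+h^{(t)}-h^{(t-1)} .
\end{equation}

We need some standard facts about Green functions (see \cite{LP}). Let $\pi_j$ be the expected number of visits to $j$ in a sweep. This is the invariant measure with $\pi_o=1$, so $\pi_ip_{ij}=\pi_jp_{ji}$. For $i,j\ne o$, let $\pi_j\Gamma_{ij}$ be the expected number of visits to $j$, counting time zero, that the chain started at $i$ makes before it reaches $o$. Set $\Gamma_{ij}=0$ if $i=o$ or $j=o$. Conditioning on the first step gives
\begin{equation}\label{green}
\sum_lp_{il}\Gamma_{lj}-\Gamma_{ij}=\mathbf 1_{i=o}-\frac{\mathbf 1_{i=j}}{\pi_j}.
\end{equation}
For $j\ne o$ we have $\pi_j=q_j\cdot\pi_j\Gamma_{jj}$, so $\Gamma_{jj}=1/q_j$. Starting from $j$, the number of visits to $j$ before $o$ is geometric with mean $\pi_j/q_j$. Hence, given the past, each visit to $j$ is the last one of its sweep with probability $q_j/\pi_j$.

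On the states other than $o$, the inverse of $\Gamma$ has entries $\pi_i(\mathbf 1_{i=j}-p_{ij})$. By reversibility and irreducibility this matrix is symmetric and positive definite, and its entries sum to $1-p_{oo}\le1$. The Cauchy--Schwarz inequality then gives $\|r-y_o\|^2\le\ip y{\Gamma y}$. Therefore
\[
Q(y):=\tfrac12\ip y{\Gamma y}+\ip r{y_o}-\tfrac12\|r\|^2
=\tfrac12\big(\ip y{\Gamma y}-\|r-y_o\|^2\big)+\tfrac12\|y_o\|^2\ge0,
\]
and $Q(y)+\|r\|^2$ is positive definite in $y$. For a parameter $c\ge1$, define
\begin{align}
\Psi&=Q(y)+\frac1{2\tau}\|\mu\|^2+(c-1)\ell\notag\\
&=Q(y)+(c-1)h+\frac{c-1}2\|\mu-r\|^2+\frac12\Big(1+\frac1\tau-c\Big)\|\mu\|^2 .\label{Psi}
\end{align}
For the alternating chain on two blocks with $c=\tau=1$, this is the usual Lyapunov function $\frac12\|y_2\|^2+\frac12\|\mu\|^2$ of the classical ADMM.

\begin{lemma}\label{lem:key}
For either choice of root, every $\tau>0$ and every $c\ge1$,
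\begin{equation}\label{key}
\EE\Psi^+\le\Psi-\EE\Big[h^++\sum_{t=1}^T\Big(c-\frac1{q_{i_t}}\Big)\Delta_t
+\frac12\|r^{(T-1)}\|^2+\Big(\frac{1+\tau}2-c\tau\Big)\|r^+\|^2\Big],
\end{equation}
where the expectation is over one sweep. Equality holds if $f=0$ and $\lambda^*=0$.
\end{lemma}

\begin{proof}
During a sweep $\ell$ decreases and stays above $-\frac12\|\mu\|^2$. So $g^{(t)}$, $h^{(t)}$ and $\sum_t\Delta_t$ are bounded, and $y^{(t)}$ grows at most linearly in $t$. Since $T$ has a geometric tail, all sums below are integrable.

We follow the quantity
\[
S_t=\tfrac12\ip{y^{(t)}}{\Gamma y^{(t)}}+\ip{g^{(t)}}{(\Gamma y^{(t)})_{i_t}} ,
\]
whose second term vanishes at $t=0$ and at $t=T$. The $t$-th update adds $\delta_t$ to $y_{i_t}$ and subtracts it from $g$. Because $\Gamma$ is symmetric, the two resulting terms $\pm\ip{\delta_t}{(\Gamma y^{(t-1)})_{i_t}}$ cancel, and
\[
S_t-S_{t-1}=\ip{g^{(t-1)}}{(\Gamma y^{(t-1)})_{i_t}-(\Gamma y^{(t-1)})_{i_{t-1}}}
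+\frac{\Gamma_{i_ti_t}}2\big(\|g^{(t-1)}\|^2-\|g^{(t)}\|^2\big).
\]
By \eqref{green}, the conditional mean of the first term is $\ip{\mu-r}{r-y_o}$ if $t=1$. For $1<t\le T$ it is $-\ip{g^{(t-1)}}{y^{(t-1)}_{i_{t-1}}}/\pi_{i_{t-1}}$. Summing over $t$ and using \eqref{basic}, we obtain
\[
\EE S_T-S_0\le\ip{\mu-r}{r-y_o}+\EE\sum_{t=1}^{T-1}
\Big[\frac{\Delta_t+h^{(t)}-h^{(t-1)}}{q_{i_t}}-\frac{h^{(t)}_{i_t}}{\pi_{i_t}}\Big].
\]
Fix $j\ne o$. The differences $h^{(t)}-h^{(t-1)}$ with $i_t=j$ add up to $h_j^+-h_j$. Decomposing according to the last visit to $j$ gives
\[
\EE h_j^+=(1-q_j)h_j+\frac{q_j}{\pi_j}\,\EE\sum_{t:\,i_t=j}h_j^{(t)} .
\]
So the terms that involve $h_j$ have total expectation $-h_j$, and
\begin{equation}\label{nonroot}
\tfrac12\EE\ip{y^+}{\Gamma y^+}\le\tfrac12\ip y{\Gamma y}+\ip{\mu-r}{r-y_o}-\sum_{j\ne o}h_j+\EE\sum_{t=1}^{T-1}\frac{\Delta_t}{q_{i_t}} .
\end{equation}

The root is updated only at time $T$. For this update we have $\ip{\mu-r^+}{y_o^+}\ge h_o^+$ and
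\[
\Delta_T=h_o-h_o^++\ip\mu{y_o^+-y_o}+\tfrac12\|r^{(T-1)}\|^2-\tfrac12\|r^+\|^2 .
\]
Together these give
\[
\ip{r^+}{y_o^+}-\tfrac12\|r^+\|^2\le\Delta_T-h_o+\ip\mu{y_o}-\tfrac12\|r^{(T-1)}\|^2 .
\]
Adding this to \eqref{nonroot} and recalling that $q_o=1$, we find
\begin{equation}\label{Qstep}
\EE Q(y^+)\le Q(y)-\ell+\EE\Big[\sum_{t=1}^T\frac{\Delta_t}{q_{i_t}}-\frac12\|r^{(T-1)}\|^2\Big].
\end{equation}
Finally, $\ell-\sum_t\Delta_t=h^+-\ip\mu{r^+}+\frac12\|r^+\|^2$ and $\mu^+=\mu-\tau r^+$. Hence
\[
\frac{\|\mu^+\|^2-\|\mu\|^2}{2\tau}=\ell-\sum_t\Delta_t-h^+-\frac{1-\tau}2\|r^+\|^2,\qquad
\ell^+-\ell=\tau\|r^+\|^2-\sum_t\Delta_t .
\]
Adding the first identity and $c-1$ times the second to \eqref{Qstep} proves \eqref{key}. The only inequality used in this computation is the first one in \eqref{basic}, and it is an equality when $h\equiv0$.
\end{proof}

The complexity bound follows by choosing $c$.

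\begin{theorem}\label{thm:pos}
In both scenarios of Table~\ref{tab} there is a constant $C$, depending only on the chain and on $\tau$, such that for every problem and every $\gamma>0$,
\begin{equation}\label{rates}
\sum_{k\ge1}\EE\big[h(x^k)+\gamma\|Ax^k-b\|^2\big]\le CD,\qquad
\EE h(\bar x^k)\le\frac{CD}k,\qquad
\EE\|A\bar x^k-b\|^2\le\frac{CD}{\gamma k^2}.
\end{equation}
In particular the method is universal, and after $k=O(1/\epsilon)$ iterations
\[
\EE|f(\bar x^k)-f(x^*)|\le\epsilon,\qquad \EE\|A\bar x^k-b\|\le\epsilon .
\]
Moreover, almost surely the sequence $(x^k,\lambda^k)$ is bounded, its limit points lie in $\Omega^*$, and the whole sequence $(A_1x_1^k,\dots,A_Nx_N^k,\lambda^k)$ converges.
\end{theorem}

\begin{proof}
We claim that, for suitable $c$ and $\sigma>0$,
\begin{equation}\label{descent}
\EE\Psi^+\le\Psi-\EE\Big[h^++\sigma\|r^+\|^2+\sigma\sum_t\Delta_t\Big].
\end{equation}
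In Scenario~1 the condition on $\tau$ allows us to take $1/q<c<1/\tau+1/2$. Here $r^{(T-1)}=r^+$, so the total coefficient of $\|r^+\|^2$ inside the bracket in \eqref{key} is $1+\tau/2-c\tau>0$. In Scenario~2 take $1/q<c<1/\tau$. For $0<\sigma<c-1/q$, the bound $\Delta_T\ge\frac12\|r^+-r^{(T-1)}\|^2$ gives
\[
\tfrac12\|r^{(T-1)}\|^2+(c-1-\sigma)\Delta_T\ge\frac{c-1-\sigma}{2(c-\sigma)}\|r^+\|^2 .
\]
As $\sigma\to0$, the total coefficient of $\|r^+\|^2$ tends to $(1-\frac1{2c})(1-c\tau)>0$. This proves \eqref{descent}.

In both cases $1<c<1+1/\tau$. By \eqref{Psi}, $\Psi-(c-1)h$ is then a positive definite quadratic form in $(y,\mu)$, with scalar coefficients that depend only on the chain, $\tau$ and $c$. Thus $\Psi^0\le CD$ and $\EE\|\mu^k\|^2\le C\,\EE\Psi^k\le CD$. Summing \eqref{descent} gives the first bound in \eqref{rates}, and convexity of $h$ gives the second. The third follows from
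\begin{equation}\label{telescope}
\tau\gamma k\,(A\bar x^k-b)=\lambda^0-\lambda^k .
\end{equation}
For the objective value, use $|f(\bar x^k)-f(x^*)|\le h(\bar x^k)+\|\lambda^*\|\|A\bar x^k-b\|$.

We turn to the last assertion. By \eqref{descent}, $\Psi^k$ is a nonnegative supermartingale. Almost surely it converges, and $h^k$, $r^k$ and $\EE_k\sum_t\Delta_t$ tend to zero. Then $(x^k,\lambda^k)$ is bounded by Assumption~\ref{ass}.

Fix a block $j$ and a sweep of positive probability that contains $j$. If this fixed sweep is applied to $(x^k,\lambda^k)$, its total decrease tends to zero, because $\EE_k\sum_t\Delta_t\to0$. By \eqref{basic}, its first update of block $j$ produces a point $\hat x_j^k$ and a vector $\hat\lambda^k$ with
\[
A_j^\top\hat\lambda^k\in\partial f_j(\hat x_j^k),\qquad \hat\lambda^k-\lambda^k\to0,\qquad
A_j(\hat x_j^k-x_j^k)\to0,\qquad f_j(\hat x_j^k)-f_j(x_j^k)\to0 .
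\]
Let $(x^\infty,\lambda^\infty)$ be a limit point of the iterates. Passing to the limit in the inequality $f_j(v)\ge f_j(\hat x_j^k)+\ip{\hat\lambda^k}{A_j(v-\hat x_j^k)}$, and using lower semicontinuity, gives $A_j^\top\lambda^\infty\in\partial f_j(x_j^\infty)$. Also $Ax^\infty=b$. So every limit point lies in $\Omega^*$.

We finish with the usual stochastic Fej\'er argument (cf.\ \cite{CP}). Use the norm defined by the form $\Psi-(c-1)h$. For each KKT point, the distance from $((A_ix_i^k)_i,\lambda^k)$ to $((A_ix_i^*)_i,\lambda^*)$ converges almost surely. This holds simultaneously on a countable dense subset of $\Omega^*$, and hence on all of $\Omega^*$ by the triangle inequality. For a KKT point that is a limit point of the iterates, the limiting distance is zero.
\end{proof}

The range of dual steps in Scenario~1 cannot be enlarged for any chain.

\begin{theorem}\label{thm:sharp}
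With the root $o=0$, the method is universal if and only if $\tau<2q/(2-q)$.
\end{theorem}

\begin{proof}
Suppose $\tau\ge2q/(2-q)$. Take scalar blocks, $f=0$, $A=I$, $b=0$ and $\gamma=1$. Start from $x^0=0$ and $\lambda^0=e_j$, where $q_j=q$. Only coordinate $j$ ever moves. The equality case of Lemma~\ref{lem:key} with $c=1/q$ gives
\[
\EE\Psi^{k+1}=\EE\Psi^k+\Big(\frac\tau q-1-\frac\tau2\Big)\EE\|x^{k+1}\|^2\ge\EE\Psi^k,
\]
so $\EE\Psi^k\ge1/(2\tau)$ for all $k$. An update of block $j$ sets $x_j=\lambda_j$, so $\EE\|x^{k+1}\|^2\ge q\,\EE\|\lambda^k\|^2$. Thus \eqref{U1} would force $\EE\Psi^k\to0$, a contradiction. The converse is Theorem~\ref{thm:pos}.
\end{proof}

\begin{remark}
Suppose that each step independently selects a block, with weight $1$ each, or the multiplier, with weight $\nu$. Then $\Gamma_{ij}=1+\nu\mathbf 1_{i=j}$ for $i,j\ne0$, and $q=1/(1+\nu)$. So the unit dual step is universal exactly when $\nu<1/2$. The scheme with $\nu=1$, whose divergence was observed in \cite{SLY}, is universal exactly when $\tau<2/3$.

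For a concrete method take $\nu=1/3$ and $\tau=1$. An iteration then has $3N$ block updates on average. Lemma~\ref{lem:key} with $c=4/3$ gives $\Psi=\frac16\|y\|^2+\frac13h+\frac16\|\mu-r\|^2+\frac13\|\mu\|^2$ and, for every $N$,
\[
\EE h(\bar x^k)\le\frac{\Psi^0}k,\qquad \EE\|A\bar x^k-b\|\le\frac2k\sqrt{3\Psi^0/\gamma}.
\]
\end{remark}

\section{Failure of ADMM: All Other Orders}\label{sec:neg}

In this section we fix an arbitrary rule and an arbitrary $\tau>0$, and prove the second part of Theorem~\ref{thm:main}. Multiplying $f$, $\gamma$ and $\lambda$ by the same positive number does not change $x^k$. We may therefore take $\gamma=1$, and the examples transfer to every penalty.

Call a symmetric positive semidefinite block matrix $G$ \emph{admissible} if its diagonal blocks are positive definite. Apply the block minimizations of a sweep $\omega$ to a quadratic with Hessian $G$, starting at a point where the gradient is $z$. The displacement is linear in $z$. We write it as $-W_\omega z$ and put $W=\EE W_\omega$.

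\begin{lemma}\label{lem:W}
Let $G$ be admissible.
\begin{enumerate}
\item Suppose that $d_0=0$, that $d_l-d_{l-1}$ is supported on block $i_l$, and that $(Gd_l+z_l)_{i_l}=0$. Then $\|d_l\|\le Cl^2\max_{j\le l}\|z_j\|$, where $C$ is locally bounded in $G$.
\item The matrix $W$ is continuous in $G$, and it is $C^1$ along smooth families of admissible matrices. Moreover, $\ip z{Wz}>0$ for all $z\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_id$ be the result of minimizing $\ip d{Gd}$ over block $i$. Then $\|G^{1/2}R_id\|\le\|G^{1/2}d\|$ and $\|R_id-d\|\le C\|G^{1/2}d\|$. Since $d_l=R_{i_l}d_{l-1}+O(\|z_l\|)$, we first get $\|G^{1/2}d_l\|\le Cl\max_{j\le l}\|z_j\|$, and then part 1.

It follows that $\|W_\omega\|\le CT^2$. The derivative of $d_l$ along a smooth family obeys the same recursion with $z_l=\dot Gd_l$, so $\|\dot W_\omega\|\le CT^4$. Dominated convergence gives the regularity of $W$. Finally, $\ip z{W_\omega z}$ is at least the decrease of the quadratic during the sweep. This decrease vanishes only if no block moves, that is, only if $z_i=0$ for every $i$ in $\omega$.
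\end{proof}

Let the columns of $V$ form a basis of $\ker G$. We define the \emph{mobility} of $G$ by
\[
M=V(V^\top W^{-1}V)^{-1}V^\top ,
\]
which does not depend on the basis. It vanishes on $(\ker G)^\perp$, and $\ip z{Mz}>0$ for all other $z$. Also $MW^{-1}v=v$ for $v\in\ker G$.

The mobility has the following meaning. For any $\beta$, the vector $\beta-W^{-1}M\beta$ is orthogonal to $\ker G$, so it equals $Gx^0$ for some $x^0$. Repeated sweeps on $\frac12\ip x{Gx}-\ip\beta x$, started at this point, satisfy
\begin{equation}\label{velocity}
\EE x^k=x^0+kM\beta .
\end{equation}
Thus $M\beta$ is the mean velocity produced by the constant force $\beta$. For example, let $\ip x{Gx}=\|\sum_ix_i\|^2$, with all blocks in the same space. An update of block $i$ then sets $\sum_jx_j=\beta_i$, so
\begin{equation}\label{free}
(M\beta)_i=\sum_{j\ne i}\phi(ji)(\beta_i-\beta_j).
\end{equation}

We now show that mobilities determine the frequency of every word. Fix a reduced word $w=w_0\cdots w_m$ with $m\ge1$, and a small $\eta>0$. Choose unit vectors $a_0,\dots,a_m\in\RR^{m+1}$ with $\ip{a_{l-1}}{a_l}=\eta$ and all other pairs orthogonal. Put
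\[
\Pi_i=\sum_{0<l<m,\ w_l=i}a_la_l^\top .
\]
These are orthogonal projections. They satisfy $\|\Pi_i\Pi_j\|\le2\eta$ for $i\ne j$, and $\Pi_{w_0}a_0=\Pi_{w_m}a_m=0$. Let $\beta$ have $a_0$ in block $w_0$, let $\beta'$ have $a_m$ in block $w_m$, and let their other blocks be zero. Note that $\ip{a_m}{\beta_{w_m}}=0$. For $\theta\in(0,\infty)^N$, let $M(\theta)$ be the mobility of the form
\begin{equation}\label{Gtheta}
\Big\|\sum_ix_i\Big\|^2+\sum_i\frac{\|\Pi_ix_i\|^2}{\theta_i},\qquad x_i\in\RR^{m+1}.
\end{equation}
Its kernel $\SCal=\{x:\sum_ix_i=0,\ \Pi_ix_i=0\text{ for all }i\}$ does not depend on $\theta$.

\begin{lemma}\label{lem:words}
The matrix $M(\theta)$ has a limit $M^0$ as all $\theta_i\to0$, and a limit $M^\infty$ as all $\theta_i\to\infty$. The first is the mobility of $\|\sum_ix_i\|^2$ on $\prod_i\ker\Pi_i$. As $\eta\to0$,
\[
\ip{\beta'}{M^0\beta}=-\phi(w)\eta^m+O(\eta^{m+1}),\qquad
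\ip{\beta'}{M^\infty\beta}=-\hat\phi(w)\eta^m+O(\eta^{m+1}).
\]
The same formulas hold with $\beta$ and $\beta'$ exchanged and $w$ reversed.
\end{lemma}

\begin{proof}
For a word $u=u_1\cdots u_l$, write $\Pi_u=\Pi_{u_l}\cdots\Pi_{u_1}$. We will show that
\begin{equation}\label{series}
\ip{\beta'}{M^0\beta}=-\sum_u\phi(w_0uw_m)\ip{a_m}{\Pi_ua_0},
\end{equation}
and that the same holds for $M^\infty$ with $\hat\phi$ in place of $\phi$. The sum runs over all $u$, possibly empty, for which $w_0uw_m$ is reduced.

This is enough. If $u$ has length $l$, then $\ip{a_m}{\Pi_ua_0}$ equals $\eta^{l+1}$ times the number of nearest-neighbor walks $0,j_1,\dots,j_l,m$ with $0<j_t<m$ and $w_{j_t}=u_t$. There are at most $2^l$ such walks. The shortest possible walk has $l=m-1$ and spells $w$. The frequencies $\phi$ of the words of any one length sum to at most $\EE T$, and the same is true of $\hat\phi$. This gives the two expansions. Reversing $w$ and the list $(a_l)$ exchanges $\beta$ and $\beta'$ and preserves each $\Pi_i$.

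\emph{The limit $\theta\to0$.} Substitute $x_i=(I-\Pi_i+\sqrt{\theta_i}\,\Pi_i)\tilde x_i$. A block diagonal substitution $x=E\tilde x$ replaces $W^{-1}$ by $E^\top W^{-1}E$. Here $EV=V$, so the mobility is unchanged. The form \eqref{Gtheta} now tends to the admissible form $\|\sum_i(I-\Pi_i)\tilde x_i\|^2+\sum_i\|\Pi_i\tilde x_i\|^2$. This form has the same kernel, and its two parts are decoupled. By Lemma~\ref{lem:W}, $M^0$ exists and is as described.

On $\prod_i\ker\Pi_i$ with force $\beta$, an update of block $i$ maps $r=\sum_jx_j$ to $\Pi_ir+\beta_i$, and an immediate repetition does nothing. An update of block $w_m$ therefore changes $\ip{\beta'}x$ by $-\ip{a_m}r$, where $r$ is the value before the update. Up to a geometrically decaying contribution of the starting point, this $r$ is the sum of $\Pi_ua_0$ over all earlier occurrences of $w_0$, where $u$ is the intervening word. Summing over $k$ sweeps, dividing by $k$ and using \eqref{velocity} gives \eqref{series} by dominated convergence.

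\emph{The limit $\theta\to\infty$.} Let $W_\infty$ belong to the admissible form $\|\sum_ix_i\|^2$ on the full space. Then $M^\infty=V(V^\top W_\infty^{-1}V)^{-1}V^\top$, where $V$ is still a basis of $\SCal$. Put $v=M^\infty\beta\in\SCal$ and $\psi=W_\infty^{-1}v$. Since $\sum_iv_i=0$, the mobility of this form maps $\psi$ to $v$. By \eqref{free},
\[
v_i=\phi(i)(\psi_i-\bar\psi_i),\qquad \bar\psi_i:=\sum_{j\ne i}\frac{\phi(ji)}{\phi(i)}\psi_j .
\]
We also have $\psi-\beta\perp\SCal$. After subtracting a common vector from all $\psi_i$, which preserves the last formula, this says that $(I-\Pi_i)\psi_i=\beta_i$. Together with $\Pi_iv_i=0$ it gives $\psi_i=\beta_i+\Pi_i\bar\psi_i$. Hence $\ip{\beta'}v=-\phi(w_m)\ip{a_m}{\bar\psi_{w_m}}$. Repeated substitution of the equation for $\psi_i$ yields \eqref{series} with $\hat\phi$.
\end{proof}

Our first application extends the counterexample of \cite{CHYY} to every order that is not invariant under time reversal, and to every dual step.

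\begin{theorem}\label{thm:linear}
Suppose that some reduced word and its reversal have different frequencies. For every $\tau>0$ there are a problem with $f=0$, $b=0$ and $A$ of full column rank, and a starting point, such that $\limsup_k\|\EE x^k\|^{1/k}>1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:words}, $M^0$ is not symmetric when $\eta$ is small. We work on $\prod_i\ker\Pi_i$ and write $Ux=\sum_ix_i$. Let $W$ belong to $U^\top U$. The matrix $V^\top W^{-1}V$ is not symmetric, and its symmetric part is positive definite. So we can choose the basis $V$ of $\ker U$ such that $V^\top W^{-1}V=I+J$ with $J=-J^\top\ne0$. This matrix has a nonreal eigenvalue.

Let $K=(V^\top V)^{-1}V^\top$, and take the constraints $Ux=0$ and $\varepsilon Kx=0$. Then $G_\varepsilon=A^\top A=U^\top U+\varepsilon^2K^\top K$ is positive definite. Let $W_\varepsilon$ belong to it. As $\varepsilon\to0$,
\[
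\varepsilon^2(W_\varepsilon G_\varepsilon)^{-1}\to VV^\top W^{-1}.
\]
The nonzero eigenvalues of the limit are those of $I+J$. Hence $W_\varepsilon G_\varepsilon$ has an eigenvalue $\kappa_\varepsilon=\varepsilon^2(\kappa+o(1))$ with $\kappa\notin\RR$. Let $v$ be a corresponding eigenvector.

The expected iterates follow the linear map
\[
x^+=x-W_\varepsilon(G_\varepsilon x-A^\top\lambda),\qquad \lambda^+=\lambda-\tau Ax^+ .
\]
The vector $(v,-\tau zAv/(z-1))$ is an eigenvector of this map, with eigenvalue $z$, whenever $(z-1)^2+\kappa_\varepsilon(z-1+\tau z)=0$. The roots are $z=1\pm\varepsilon\sqrt{-\tau\kappa}+o(\varepsilon)$. Since $\sqrt{-\tau\kappa}$ has nonzero real part, one root has $|z|>1$ for small $\varepsilon$. The real or the imaginary part of its eigenvector is the required starting point.
\end{proof}

It remains to treat rules for which $\phi$ is invariant under reversal but $\phi(w)\ne\hat\phi(w)$ for some $w$. Then $\hat\phi$ is also invariant under reversal. By Lemma~\ref{lem:words}, we can fix $\eta$ so that $M^0$ and $M^\infty$ have different symmetric parts. Choose $\chi$ with $\ip\chi{M^0\chi}\ne\ip\chi{M^\infty\chi}$. The function $\ip\chi{M(\theta)\chi}$ is then positive, $C^1$ and not constant. After renumbering the blocks, we can fix $\theta$ so that
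\[
F(\xi):=\ip\chi{M(\theta_1+\xi,\theta_2,\dots,\theta_N)\chi}\qquad\text{satisfies}\qquad F(0)>0,\quad F'(0)\ne0 .
\]

So the mobility depends on the curvature of the objective. We exploit this by letting one of the variables control the curvature. Give each block an additional scalar, $x_i=(x_i',\xi_i)\in\RR^{m+1}\times\RR$. Define $\varpi,\alpha>0$ and the map $K$ by
\[
\varpi^2=\tau F(0),\qquad \tau\alpha^2\phi(1)=4\varpi^2,\qquad Kx=\big(\ip\chi{x'},\,\alpha\xi_1\big).
\]
For $0<a<\theta_1/3$ and $0<\varepsilon\le1$, consider
\begin{equation}\label{pump}
\begin{array}{ll}
\min&\displaystyle\frac{\|\Pi_1x_1'\|^2}{2(\theta_1+\xi_1)}+\sum_{i=2}^N\frac{\|\Pi_ix_i'\|^2}{2\theta_i}\\[10pt]
\text{s.t.}&Ux:=\sum_ix_i=0,\qquad \varepsilon Kx=0,\qquad |\xi_1|\le3a .
\end{array}
\end{equation}
The bound on $\xi_1$ is part of $f_1$. The first term is quadratic over linear, so the problem is convex. It satisfies Assumption~\ref{ass}, and the origin is a KKT point. We write $\lambda=(\nu,s)$ for the multipliers of the two equations.

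The \emph{frozen problem} is the quadratic program obtained by replacing $\xi_1$ in the denominator by a constant $\xi$ and keeping only the constraint $Ux=0$. Let $G_\xi$ be the Hessian of its augmented Lagrangian, with associated matrices $W_\xi$ and $M_\xi$. The kernel of $G_\xi$ does not depend on $\xi$. The variables $x'$ and $(\xi_i)_i$ decouple in $G_\xi$, so \eqref{free} gives
\[
KM_\xi K^\top=\diag\big(F(\xi),\,\alpha^2\phi(1)\big).
\]
In particular, $K$ maps $\ker G_0$ onto $\RR^2$. The next lemma, proved in the Appendix, describes the slow motion of $u=Kx$ and $s$.

\begin{lemma}\label{lem:avg}
Suppose that \eqref{U1} holds for the frozen problem with $\xi=0$, and let $a$ be sufficiently small. Let $(u(t),s(t))$, $t\ge0$, be a solution of
\begin{equation}\label{ode}
\dot u=\diag\big(F(u_2/\alpha),\,\alpha^2\phi(1)\big)s,\qquad \dot s=-\tau u,
\end{equation}
with $|u_2(t)|\le\alpha a$. Run \eqref{admm} on \eqref{pump} from a point $x^0\in\ker G_0$ with $Kx^0=u(0)$, and from $\lambda^0=(0,s(0))$. Then for every $t_*>0$, $s^{\lceil t_*/\varepsilon\rceil}\to s(t_*)$ in probability as $\varepsilon\to0$.
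\end{lemma}

\begin{theorem}\label{thm:nonmarkov}
Suppose that $\phi$ is invariant under reversal and $\phi\ne\hat\phi$. For every $\tau>0$, either \eqref{U1} fails on a convex quadratic program, or no constant $C$ satisfies \eqref{U2} on the problems \eqref{pump}.
\end{theorem}

\begin{proof}
Assume that \eqref{U1} holds for the frozen problem. By the choice of $\alpha$, the equations for $(u_2,s_2)$ in \eqref{ode} have a solution with $u_2=\alpha a\cos2\varpi t$. The other two equations then become
\[
\ddot s_1+\big(\varpi^2+e(t)\big)s_1=0,\qquad
e(t)=\tau F(a\cos2\varpi t)-\varpi^2=a\tau F'(0)\cos2\varpi t+o(a).
\]
This is the classical setting of parametric resonance \cite[\S25]{Arnold}, and we include the short computation. Write $s_1=c_1\cos\varpi t+c_2\sin\varpi t$ and $\dot s_1=\varpi(c_2\cos\varpi t-c_1\sin\varpi t)$. Then
\[
(\dot c_1,\dot c_2)=\frac{e(t)s_1}{\varpi}(\sin\varpi t,\,-\cos\varpi t).
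\]
This linear system for $(c_1,c_2)$ has period $\pi/\varpi$. Integrating over one period shows that its monodromy matrix is
\[
I-\frac{\pi aF'(0)}{4F(0)}\begin{pmatrix}0&1\\1&0\end{pmatrix}+o(a).
\]
For small $a$, this matrix has a real eigenvalue larger than $1$, with an eigenvector close to $(1,1)$ or $(1,-1)$. Fix such an $a$, small enough for Lemma~\ref{lem:avg}. The corresponding solution of \eqref{ode} has unbounded $s_1$.

Start the method as in Lemma~\ref{lem:avg}. The starting point does not depend on $\varepsilon$, and $D$ is bounded for $\varepsilon\le1$. By \eqref{telescope}, property \eqref{U2} would bound $\EE\|s^k-s^0\|$ uniformly in $k$ and $\varepsilon$. Lemma~\ref{lem:avg} and Fatou's lemma would then bound $\|s(t_*)-s(0)\|$ uniformly in $t_*$, a contradiction.
\end{proof}

\begin{remark}
The second alternative concerns a family of problems of fixed dimension. We do not claim divergence on any single member of it. The family does yield divergence on a single problem in Hilbert space. By the proof above, we can choose $\varepsilon_j$ so that $\Pr(\sup_k\|s^k\|>4^j)\ge1-1/j$. Replace the objective of the $j$-th problem by $4^{-j}f(2^j\,\cdot)$ and multiply its starting point by $2^{-j}$. This multiplies all its iterates by $2^{-j}$. The direct sum of these problems is an $N$-block convex problem on $\ell^2$ with a KKT point and $D<\infty$. Its multiplier sequence is almost surely unbounded.
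\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the first part, add a state $0$ to the given chain. From $N$, move to $0$ with probability $\rho$, and otherwise follow the given chain. From $0$, move to $N$. This adds one edge to the weighted graph of the chain, so the new chain is reversible. Its excursions from $0$, once concatenated and reduced, form a trajectory of the given chain. By the renewal-reward theorem, the excursion rule therefore follows that chain. As $\rho\to0$ we have $q\to1$. Once $q>2/3$, Theorem~\ref{thm:pos} applies with $\tau=1$.

For the second part, let $(\RCal,\tau)$ be universal. Theorem~\ref{thm:linear} shows that $\phi$ is invariant under reversal, and Theorem~\ref{thm:nonmarkov} then shows that $\phi=\hat\phi$.
\end{proof}

\begin{corollary}
Let $N\ge3$. Suppose that, for some $L$, a rule updates each block at least once in any $L$ consecutive block updates. Then it is not universal for any $\tau>0$. This covers every deterministic rule, including the cyclic and symmetric Gauss--Seidel sweeps, and every distribution on permutations.
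\end{corollary}

\begin{proof}
Choose $i,j$ with $\phi(ij)>0$. If the rule followed a reversible Markov chain, alternating words $ijij\cdots$ of every length would have positive frequency. These words omit a third block.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:avg}}

We separate fast and slow variables and use a corrector, as is standard in stochastic averaging \cite{KY}. Let $x_\perp$ be the component of $x$ orthogonal to $\ker G_0$, and put
\[
\zeta^k=(x_\perp^k,\nu^k),\qquad u^k=Kx^k,\qquad \delta_k=\|\zeta^k\|+\varepsilon,\qquad k_1=\lceil t_*/\varepsilon\rceil .
\]
Call iterate $k$ \emph{regular} if
\[
\|\zeta^k\|\le\varepsilon^{1/3}\qquad\text{and}\qquad \|(u^k,s^k)-(u(k\varepsilon),s(k\varepsilon))\|\le\alpha a .
\]
Let $k_*$ be the smaller of $k_1$ and the index of the first iterate that is not regular. For $k<k_*$, the pair $(u^k,s^k)$ is bounded and $|\xi_1^k|\le2a$. Below, $\varepsilon$ is small, and constants do not depend on $\varepsilon$, on $k$ or on the sweep.

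\medskip
\noindent\emph{Step 1: one sweep is almost linear.} Let $k<k_*$. Write $\xi=\xi_1^k$, $\delta=\delta_k$ and $L=1+T$, where $T$ is the length of the next sweep $\omega$. Put
\[
z=G_\xi x^k-U^\top\nu^k-\varepsilon K^\top s^k=O(\delta).
\]
At a point $x^k+d$ of the domain, the smooth part of the augmented Lagrangian of \eqref{pump} has gradient
\begin{equation}\label{grad}
z+G_\xi d+O\big((\delta+\|d\|)^2\big),
\end{equation}
because $\|\Pi_1x_1'\|=O(\delta+\|d\|)$ at that point.

Suppose that $L\le\varepsilon^{-1/20}$, so that $L^4\delta\le2\varepsilon^{2/15}$. Let $d_l$ be the displacement after $l$ block updates. We show by induction that $\|d_l\|\le C_1L^2\delta$. If this holds for $l-1$, then the gradient at $x^k+d_{l-1}$ is $O(L^2\delta)$. Each subproblem is $1$-strongly convex, so $\|d_l\|=O(L^2\delta)$. Thus the bound on $\xi_1$ is inactive, and \eqref{grad} gives
\[
(G_\xi d_l+z+e_l)_{i_l}=0,\qquad \|e_l\|\le CL^4\delta^2\le\delta .
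\]
Part 1 of Lemma~\ref{lem:W} closes the induction. The constant $C_1$ depends only on the constant in that lemma and on the bound for $\|z\|/\delta$. Applying the same lemma to the errors $e_l$ alone gives
\begin{equation}\label{lin}
x^{k+1}-x^k=-W_{\xi,\omega}z+\rho,\qquad \|\rho\|\le CL^6\delta^2 ,
\end{equation}
where $W_{\xi,\omega}$ is the sweep matrix of $G_\xi$.

Since $\EE L^{21}<\infty$, the probability that one of the first $k_1$ sweeps has $L>\varepsilon^{-1/20}$ is $O(\varepsilon^{1/20})$. We may therefore modify the process so that on such sweeps it follows \eqref{lin} with $\rho=0$. Then \eqref{lin} holds for all $k<k_*$, and $\|x^{k+1}-x^k\|\le CL^6\delta_k$.

\medskip
\noindent\emph{Step 2: the fast variables stay small.} On the frozen problem, ADMM acts on $\zeta$ through a matrix $Z_\omega(\xi)$, which is continuous in $\xi$ and has norm $O(L^2)$. For $\xi=0$, property \eqref{U1} says that $x_\perp^k\to0$ in mean square from every starting point. The relation
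\[
\EE_kUx^{k+1}=Ux^k-UW_0G_0x^k+UW_0U^\top\nu^k
\]
then shows that $\nu^k\to0$ in mean square, since $UW_0U^\top$ is invertible by Lemma~\ref{lem:W}. So the map $\mathcal T(X)=\EE Z_\omega(0)^\top XZ_\omega(0)$ satisfies $\mathcal T^j(I)\preceq I/2$ for some $j$. The matrix $S=\sum_{l<j}\mathcal T^l(I)\succ0$ then satisfies $\mathcal T(S)\preceq S-I/2$. Write $\|\zeta\|_S^2=\ip\zeta{S\zeta}$. By continuity, if $a$ is small there is $\varrho<1$ with
\[
\EE\|Z_\omega(\xi)\zeta\|_S^2\le\varrho^2\|\zeta\|_S^2\qquad(|\xi|\le2a).
\]
This is the smallness of $a$ required in the lemma. It does not depend on the solution of \eqref{ode} or on $t_*$.

We return to problem \eqref{pump}. For $k<k_*$, \eqref{lin} and the multiplier update give
\[
\zeta^{k+1}=Z_\omega(\xi_1^k)\zeta^k+O\big(L^6(\varepsilon+\varepsilon^{1/3}\|\zeta^k\|)\big).
\]
Put $b_k=(\EE[\|\zeta^k\|_S^2\mathbf 1_{k\le k_*}])^{1/2}$. Minkowski's inequality gives $b_{k+1}\le(\varrho+C\varepsilon^{1/3})b_k+C\varepsilon$. Since $b_0=0$, we get $b_k\le C\varepsilon$, and hence
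\begin{equation}\label{small}
\EE\sum_{k\le k_*}\delta_k^2\le C\varepsilon .
\end{equation}
In particular, $\Pr(\|\zeta^{k_*}\|>\varepsilon^{1/3})\le C\varepsilon^{1/3}$.

\medskip
\noindent\emph{Step 3: the slow variables follow the differential equation.} Let $H(\xi)=K(M_\xi W_\xi^{-1}-I)$ for $|\xi|\le2a$. This matrix vanishes on $\ker G_0$ and is $C^1$ in $\xi$. Extend it to a bounded Lipschitz function on $\RR$, and put $\tilde u^k=u^k+H(\xi_1^k)x_\perp^k$. For $k<k_*$ and $\xi=\xi_1^k$,
\[
\tilde u^{k+1}-\tilde u^k=KM_\xi W_\xi^{-1}(x^{k+1}-x^k)+\big(H(\xi_1^{k+1})-H(\xi)\big)x_\perp^{k+1}.
\]
The last term is $O(L^{12}\delta_k^2)$. Since $M_\xi G_\xi=0$ and $M_\xi U^\top=0$, \eqref{lin} gives
\[
\EE_k(\tilde u^{k+1}-\tilde u^k)=-KM_\xi z+O(\delta_k^2)=\varepsilon KM_\xi K^\top s^k+O(\delta_k^2).
\]
Also $s^{k+1}-s^k=-\varepsilon\tau u^k+O(L^6\delta_k^2)$. Writing $\Phi$ for the vector field in \eqref{ode}, we have shown that
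\[
(\tilde u^{k+1},s^{k+1})-(\tilde u^k,s^k)=\varepsilon\Phi(u^k,s^k)+\Xi_k,\qquad
\|\EE_k\Xi_k\|+\EE_k\|\Xi_k\|^2\le C\delta_k^2 .
\]
By \eqref{small} and Doob's inequality, $\max_{k\le k_*}\|\sum_{j<k}\Xi_j\|\to0$ in probability. By \eqref{small} again, $\max_{k\le k_*}\|\tilde u^k-u^k\|\to0$ in probability. The field $\Phi$ is Lipschitz on bounded subsets of $\{|u_2|\le2\alpha a\}$. The discrete Gronwall inequality therefore gives
\[
\max_{k\le k_*}\|(u^k,s^k)-(u(k\varepsilon),s(k\varepsilon))\|\to0\quad\text{in probability}.
\]
Together with Step 2, this shows that iterate $k_*$ is regular with probability tending to one. In that event $k_*=k_1$, and the lemma follows. \hfill$\Box$

\end{document}
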